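\documentclass[12pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath, amssymb}


\newcommand{\g}{{\mathfrak g}}
\newcommand{\gl}{{\mathfrak{gl}}}
\newcommand{\m}{{\mathfrak m}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\cc}{\mathcal C}
\newcommand{\one}{\mathbf 1}
\newcommand{\Rep}{\operatorname{Rep}}
\newcommand{\En}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\hc}{{HC}}
\newcommand{\lam}{\lambda}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{remark}
\newtheorem*{note}{Note}

\numberwithin{equation}{section}

\title[Central characters of Harish-Chandra bimodules]{Central characters of Harish-Chandra bimodules in $\mathrm{Rep}(GL_t)$: a short proof}
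\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Utiralova's criterion for the existence of a nonzero Harish-Chandra bimodule in the Deligne category $\Rep(GL_t)$ with prescribed central characters. The argument stays inside $\Rep(GL_t)$ and applies to every non-integer $t$.
\end{abstract}

\maketitle

\section{Introduction}

The category $\Rep(GL_t)$ of Deligne and Milne \cite{DM, D} makes sense of representations of the general linear group of complex rank $t$. Etingof \cite{E} introduced Harish-Chandra bimodules in this setting, and asked in Question 3.25 which pairs $(\chi,\psi)$ occur as their left and right central characters. For transcendental $t$ the answer was found by Utiralova \cite[Theorem 3.19]{U}: the category $\hc_{\chi,\psi}$ of such bimodules is nonzero exactly when the generating functions of $\chi$ and $\psi$ (Definition \ref{dchar}) satisfy
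\begin{equation}\label{emain}
\chi(u)-\psi(u)=\sum_{i=1}^r e^{b_iu}-\sum_{j=1}^s e^{c_ju}
\end{equation}
for some $r,s\ge 0$ and $b_i,c_j\in\C$. The orthogonal and symplectic versions, due to Hu and Utiralova, are presented in \cite[Section 4.2]{H}.

The proof in \cite{U} passes to $\gl_n$ by means of ultraproducts. In one direction it uses Duflo's theorem on annihilators of Verma modules and a deformation to generic weights. In the other it approximates $\chi$ and $\psi$ by sequences of highest weights, and then argues in category $\mathcal O$.

Our aim is to prove the criterion without these tools. The result is Theorem \ref{tmain}, which holds for all $t\notin\Z$, as was expected in \cite{U}. The idea is as follows. The endomorphism algebra $A$ of the bimodule $U(\gl_t)\otimes V^{\otimes r}\otimes (V^*)^{\otimes s}$ contains a polynomial algebra $R$ through which both centers act, and the characters of $R$ restrict to exactly the pairs \eqref{emain}. Since $A$ is finitely generated as an $R$-\emph{bimodule}, Nakayama's lemma shows that every character of $R$ occurs on a nonzero quotient.

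This use of Nakayama's lemma is the new step, and the other ingredients have earlier sources. The bimodules $U(\gl_t)\otimes X$ are used as in \cite{E, U}. The identities of Lemma \ref{lshift}, and the deduction of the ``only if'' direction from them, are due to Utiralova \cite{U}. We prove these identities by the resolvent computation known as the bubble slide; compare \cite{N, BSW}. Lemma \ref{lfinite} is modelled on the basis theorems for affine walled Brauer algebras and the affine oriented Brauer category \cite{RS, BCNR}; in our setting it follows directly from the PBW theorem. Both lemmas are proved in full below.

\section{Preliminaries}

\subsection{Notations}

Fix $t\in\C\setminus\Z$. Let $\cc=\Rep(GL_t)$, let $V$ be its generating object, of dimension $t$, and put $[r,s]=V^{\otimes r}\otimes (V^*)^{\otimes s}$. Let $U\in\Ind(\cc)$ be the enveloping algebra of $\g=\gl_t=V\otimes V^*$, let $F_dU$ be its PBW filtration, and let $Z=\Hom(\one,U)$ be its center. An unadorned $\Hom$ is taken in $\Ind(\cc)$.

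A \emph{module} is a left $U$-module in $\Ind(\cc)$. Every ind-object carries the \emph{natural} action of $\g$, which commutes with all morphisms, and objects of $\cc$ are regarded as modules through this action. An element $\zeta\in Z$ acts on each module $M$ by an endomorphism $\zeta|_M$, and these endomorphisms commute with all module maps.

We put $P_k(b)=(b+1)^k-b^k$ and $\nabla f(z)=f(z+1)-f(z)$. Rational expressions in $z$ are expanded in powers of $z^{-1}$. Since
$$
\nabla z^{-k-1}=-(k+1)z^{-k-2}+O(z^{-k-3}),
$$
the map $\nabla\colon z^{-1}W[[z^{-1}]]\to z^{-2}W[[z^{-1}]]$ is bijective for any vector space $W$.

\subsection{Basic results and definitions}

By the construction of $\cc$, every object is a summand of a finite sum of objects $[r,s]$. The morphisms between two tensor products of copies of $V$ and $V^*$ have a basis of \emph{diagrams}, that is, matchings of the tensor factors by oriented strands. We use two standard theorems:
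\begin{itemize}
\item $\cc$ is semisimple \cite[Th\'eor\`eme 10.5]{D}. Hence for $X\in\cc$ the functor $\Hom(X,-)$ on $\Ind(\cc)$ is exact and preserves direct sums.
\item The PBW theorem: $\gr U=S\g$ \cite[\S1.3.7]{DMo}.
\end{itemize}

For modules $M,N$, let $\Omega_{M,N}$ be the endomorphism of the module $M\otimes N$ given by the Casimir tensor $\one\to\g\otimes\g$ (for $\gl_n$ this tensor is $\sum E_{ab}\otimes E_{ba}$). It is natural in $M$ and $N$, and $\Omega_{M\otimes N,L}=\Omega_{M,L}+\Omega_{N,L}$; similarly in the second argument. Moreover, $\Omega_{V,V}$ is the flip, and $\ev\circ\Omega_{V^*,V}=-t\,\ev$. Put
$$
x_M=\Omega_{M,V}+\tfrac{t-1}{2},\qquad \bar x_M=-\Omega_{M,V^*}-\tfrac{t+1}{2}.
$$

The operator $x_M$ is the action of an element of the algebra $\Hom(\one,U\otimes(V\otimes V^*))$ that does not depend on $M$. The trace of its $k$-th power is a central element $T_k$ of degree at most $k$, and $T_k|_M$ is the partial trace $\tr_V(x_M^k)$.

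\begin{definition}\label{dC}
Let $T(z)=1+\sum_{k\ge0}T_kz^{-k-1}$. Define $C_k\in Z$ by
$$
C(z)=\sum_{k\ge 0}C_kz^{-k-1},\qquad \nabla C(z)=T'(z)/T(z).
$$
\end{definition}

Comparing coefficients of $z^{-k-2}$, we see by induction that $C_0=T_0=t$, and that $C_k-T_k$ is a rational linear combination of products $T_{j_1}\cdots T_{j_p}$ with $j_1+\dots+j_p<k$. Thus
\begin{equation}\label{esymbol}
C_k\equiv T_k \pmod{F_{k-1}U}.
\end{equation}
One has $Z=\C[C_1,C_2,\dots]$; this is the case $r=s=0$ of Lemma \ref{lfinite} below.

\begin{remark}
These are the generators used in \cite{U}. Indeed, Definition \ref{dC} also makes sense for $\gl_n$, with $n$ in place of $t$. The classical Perelomov--Popov formula \cite{PP}, \cite[Section 7.1]{M} says that $T(z)$ then acts on a module of highest weight $\lam-\rho$ by
$$
\prod_{i=1}^n\frac{z+1-\lam_i}{z-\lam_i},
$$
where $\rho$ is the half sum of the positive roots.\footnote{To check the normalization, let $L_\lam$ be the finite-dimensional simple module of highest weight $\lam-\rho$. Then $x_{L_\lam}$ acts on $L_{\lam+e_i}\subset L_\lam\otimes\C^n$ by $\lam_i$, and by Weyl's formula $\dim L_{\lam+e_i}/\dim L_\lam$ is the residue of the product at $z=\lam_i$.} So $C(z)$ acts by $\sum_i(z-\lam_i)^{-1}$, and $C_k$ acts by $\sum_i\lam_i^k$. For transcendental $t$, the generators of \cite{U} are by definition the ultraproducts of these elements, with $t$ the ultraproduct of the numbers $n$. Hence they are given by the formulas of Definition \ref{dC}. This remark serves only to match notations.
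\end{remark}

\begin{definition}\label{dchar}
For a \emph{central character}, i.e.\ a homomorphism of algebras $\psi\colon Z\to\C$, we write $\psi_k=\psi(C_k)$ for $k\ge1$ and, following \cite{U},
$$
\psi(u)=\frac{1}{e^u-1}\Big(1+\sum_{k\ge1}\psi_k\frac{u^k}{k!}\Big).
$$
\end{definition}

For fixed $r$ and $s$, define polynomials in $r+s$ variables by
$$
Q_k(b,c)=\sum_{i=1}^rP_k(b_i)-\sum_{j=1}^sP_k(c_j).
$$
Since $\sum_{k\ge1}P_k(b)u^k/k!=(e^u-1)e^{bu}$, condition \eqref{emain} is equivalent to
\begin{equation}\label{ecoef}
\chi_k-\psi_k=Q_k(b,c)\quad\text{for all }k\ge1.
\end{equation}

\section{The category $\hc_{\chi,\psi}$}

\subsection{Definitions and notations}

By a \emph{bimodule} we mean a $(U,U)$-bimodule in $\Ind(\cc)$ on which the left action of $\g$ minus the right action is the natural action. If a morphism between bimodules commutes with one of the two actions, then it commutes with the other as well.

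\begin{definition}[\cite{E, U}]
The category $\hc_{\chi,\psi}$ consists of the bimodules that are generated by a subobject lying in $\cc$, and on which $Z$ acts by $\chi$ on the left and by $\psi$ on the right.
\end{definition}

Given $r,s\ge0$, put $m=r+s$, $X=[r,s]$ and $B=U\otimes X$. This is a bimodule: on the left it is the tensor product of the modules $U$ and $X$, and on the right $U$ acts by multiplication on the first factor. As a right module $B$ is free on $X$, so
\begin{equation}\label{efree}
\Hom_{\mathrm{bimod}}(B,M)=\Hom(X,M)
\end{equation}
for every bimodule $M$. In particular, we have the $\C$-algebra
$$
A=\En_{\mathrm{bimod}}(B)=\Hom(X,U\otimes X).
$$

For $1\le j\le m$, let $B_{j-1}$ be the product of $U$ and the first $j-1$ factors of $X$. Define $x_j\in A$ to be $x_{B_{j-1}}\otimes 1$ if $j\le r$, and $\bar x_{B_{j-1}}\otimes1$ if $j>r$. We also write $C_k$ for the element $C_k|_U\otimes 1$ of $A$, which is the \emph{right} action of $C_k$ on $B$. All these elements commute, by the naturality of $\Omega$. Let $R\subset A$ be the subalgebra they generate.

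\subsection{The basic case}

We first find how the action of the center changes under tensoring with $V$ or $V^*$.

\begin{lemma}\label{lshift}
For every module $M$,
\begin{align*}
C_k|_{M\otimes V}&=C_k|_M\otimes 1+P_k(x_M),\\
C_k|_{M\otimes V^*}&=C_k|_M\otimes 1-P_k(\bar x_M).
\end{align*}
\end{lemma}

\begin{proof}
Write $x$ for both $x_M$ and $x_M\otimes 1$. On $M\otimes V\otimes V$ let $\sigma$ be the flip of the last two factors. The operator $\tilde x=x_{M\otimes V}=\sigma x\sigma+\sigma$ commutes with $x$. Put $y=(z-x)^{-1}$ and $\tilde y=(z-\tilde x)^{-1}$. From $\sigma(z-x)=(z-\tilde x)\sigma+1$ we get $\tilde y\sigma=\sigma y+y\tilde y$. Using this twice,
$$
\tilde y=\sigma y\sigma+y\tilde y\sigma=\sigma y\sigma+y\sigma y+y^2\tilde y.
$$
Take the partial trace over the last factor and add $1$. The partial trace of $\sigma$ is $1$, so the result is $T(z)|_{M\otimes V}=T(z)|_M\otimes1+y^2\,T(z)|_{M\otimes V}$, that is,
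$$
T(z)|_{M\otimes V}=\frac{(z-x)^2}{(z-x-1)(z-x+1)}\,\big(T(z)|_M\otimes 1\big).
$$
All coefficients here commute, so we may take logarithmic derivatives:
\begin{align*}
\nabla\big(C(z)|_{M\otimes V}-C(z)|_M\otimes1\big)&=\frac{2}{z-x}-\frac1{z-x-1}-\frac1{z-x+1}\\
&=\nabla\Big(\frac1{z-x-1}-\frac1{z-x}\Big).
\end{align*}
Cancelling $\nabla$ and comparing coefficients of $z^{-k-1}$ gives the first identity.

The second follows by duality. Let $N=M\otimes V^*$, and consider the module map $e=1\otimes\ev\colon N\otimes V\to M$. We have $e\,\Omega_{M,V}=-e\,\Omega_{M,V^*}$ and $e\,\Omega_{V^*,V}=-te$, so $e\,x_N=e\,(\bar x_M\otimes1)$. Since $x_N$ commutes with $\bar x_M\otimes1$, also $e\,P_k(x_N)=e\,(P_k(\bar x_M)\otimes1)$. Composing $e$ with the first identity for $N$ therefore gives $e\,(f\otimes1)=0$, where
$$
f=C_k|_M\otimes1-C_k|_N-P_k(\bar x_M).
$$
By rigidity, $f=0$.
\end{proof}

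\subsection{The general case}

Applying Lemma \ref{lshift} once for each factor of $X$, we see that the \emph{left} action of $C_k$ on $B$ also lies in $R$:
\begin{equation}\label{eleft}
C_k|_B=C_k+Q_k(x_1,\dots,x_m).
\end{equation}

\begin{theorem}\label{tnec}
If $M\in\hc_{\chi,\psi}$ and $\Hom([r,s],M)\ne0$, then \eqref{emain} holds for some $b\in\C^r$ and $c\in\C^s$.
\end{theorem}

\begin{proof}
By \eqref{efree}, $\Hom_{\mathrm{bimod}}(B,M)$ is nonzero. Precomposition with $x_1,\dots,x_m$ makes it a module over the ring of polynomials in $m$ variables. By \eqref{eleft}, it is annihilated by all the polynomials $Q_k-(\chi_k-\psi_k)$. So they generate a proper ideal, and have a common zero $(b,c)$ by the Nullstellensatz. This is \eqref{ecoef}.
\end{proof}

\subsection{The reverse direction: quotients of $B$}

\begin{lemma}\label{lfinite}
The generators $x_1,\dots,x_m,C_1,C_2,\dots$ of $R$ are algebraically independent, and $A=\sum_wRwR$, where $w$ runs over the finitely many diagrams in $\En(X)\subset A$.
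\end{lemma}

\begin{proof}
Filter the algebra $A$ by $F_dA=\Hom(X,F_dU\otimes X)$. By the PBW theorem, $\gr_dA=\Hom(X,S^d\g\otimes X)$, which is the space of $S_d$-coinvariants of $\Hom(X,\g^{\otimes d}\otimes X)$.

The latter space has a basis of diagrams. In such a diagram, join the two endpoints belonging to each factor $\g=V\otimes V^*$, and mark the junction with a dot. We obtain a diagram $w\in\En(X)$ together with some oriented loops, with $d$ numbered dots placed on the strands and the loops, at least one on each loop. The group $S_d$ permutes this basis by renumbering the dots. So $\gr A$ has a basis of diagrams with unnumbered dots. A basis element is specified by $w$, the number of dots on each strand of $w$, and the number of loops with $k$ dots for each $k\ge1$. Multiplication in $\gr A$ is given by stacking diagrams.

Let $X_j$ be the $j$-th factor of $X$. Modulo $F_0A$, the element $x_j$ equals $\Omega_{U,X_j}$ if $X_j=V$, and $-\Omega_{U,X_j}$ if $X_j=V^*$. So its symbol is the identity diagram with one dot on the $j$-th strand. Taking a trace closes a strand into a loop, so by \eqref{esymbol} the symbol of $C_k$ is the identity diagram together with one loop carrying $k$ dots.

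It follows that distinct monomials in the $x_j$ and $C_k$ have distinct basis elements as their symbols, which proves the first claim. Every strand of $w$ has an endpoint at the top or at the bottom, where dots can be added by multiplying by some $x_j$ on the left or on the right. Hence every basis element is the symbol of a product $pwq$ with monomials $p,q\in R$. The second claim follows by induction on the degree.
\end{proof}

\begin{theorem}\label{tsuf}
If \eqref{emain} holds, then $B=U\otimes[r,s]$ has a nonzero quotient lying in $\hc_{\chi,\psi}$.
\end{theorem}

\begin{proof}
By Lemma \ref{lfinite}, $R$ is a polynomial algebra, so
$$
\m=\big(C_k-\psi_k,\ x_i-b_i,\ x_{r+j}-c_j\ :\ k\ge1,\ 1\le i\le r,\ 1\le j\le s\big)
$$
is a proper ideal of $R$. The bimodule $M=B/\m B$ is generated by the image of $X$. Each $C_k$ acts on it by $\psi_k$ on the right. By \eqref{eleft} and \eqref{ecoef}, it acts by $\psi_k+Q_k(b,c)=\chi_k$ on the left. Thus $M\in\hc_{\chi,\psi}$.

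Suppose that $M=0$. As $\Hom(X,-)$ is exact and preserves direct sums, $A/\m A=\Hom(X,M)=0$. Let the commutative ring $R\otimes R$ act on $A$ by left and right multiplication. Then $A$ is finitely generated by Lemma \ref{lfinite}, and $(\m\otimes R)A=A$. By Nakayama's lemma \cite[Corollary 2.5]{AM}, some element $\sum p_i\otimes q_i$ with $p_i\in\m$ and $q_i\in R$ acts on $A$ as the identity. Applying it to $1\in A$ gives $1=\sum p_iq_i\in\m$, a contradiction.
\end{proof}

\subsection{Summary}

Every nonzero object of $\Ind(\cc)$ receives a nonzero morphism from some $[r,s]$. So Theorems \ref{tnec} and \ref{tsuf} together give the criterion.

\begin{theorem}\label{tmain}
Let $t\in\C\setminus\Z$, and let $\chi,\psi$ be central characters of $U(\gl_t)$. Then $\hc_{\chi,\psi}\neq0$ if and only if
$$
\chi(u)-\psi(u)=\sum_{i=1}^r e^{b_iu}-\sum_{j=1}^s e^{c_ju}
$$
for some $r,s\ge0$ and $b_1,\dots,b_r,c_1,\dots,c_s\in\C$.
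\end{theorem}

\begin{note}
The proof shows why the exponents are not constrained by $\psi$. For $\gl_n$, the operator $x_1$ satisfies a Cayley--Hamilton identity of degree $n$ over the center, so only finitely many exponents are possible for a given $\psi$. In $\Rep(GL_t)$ the diagrams are linearly independent, and there is no such identity.
\end{note}

\begin{thebibliography}{BCNR}

\bibitem[AM]{AM} M.~F.~Atiyah and I.~G.~Macdonald, \emph{Introduction to commutative algebra}, Addison-Wesley, 1969.

\bibitem[BCNR]{BCNR} J.~Brundan, J.~Comes, D.~Nash and A.~Reynolds, \emph{A basis theorem for the affine oriented Brauer category and its cyclotomic quotients}, Quantum Topol. \textbf{8} (2017), 75--112; arXiv:1404.6574.

\bibitem[BSW]{BSW} J.~Brundan, A.~Savage and B.~Webster, \emph{Heisenberg and Kac--Moody categorification}, Selecta Math. \textbf{26} (2020); arXiv:1907.11988.

\bibitem[D]{D} P.~Deligne, \emph{La cat\'egorie des repr\'esentations du groupe sym\'etrique $S_t$, lorsque $t$ n'est pas un entier naturel}, in: Algebraic groups and homogeneous spaces, Tata Inst. Fund. Res., 2007, 209--273.

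\bibitem[DM]{DM} P.~Deligne and J.~S.~Milne, \emph{Tannakian categories}, in: Lecture Notes in Math. \textbf{900}, Springer, 1982, 101--228.

\bibitem[DMo]{DMo} P.~Deligne and J.~W.~Morgan, \emph{Notes on supersymmetry (following Joseph Bernstein)}, in: Quantum fields and strings: a course for mathematicians, Vol.~1, Amer. Math. Soc., 1999, 41--97.

\bibitem[E]{E} P.~Etingof, \emph{Representation theory in complex rank, II}, Adv. Math. \textbf{300} (2016), 473--504; arXiv:1407.0373.

\bibitem[H]{H} S.~Hu, \emph{An introduction to Deligne categories}, undergraduate thesis, 2021; arXiv:2404.08689.

\bibitem[M]{M} A.~Molev, \emph{Yangians and classical Lie algebras}, Math. Surveys Monogr. \textbf{143}, Amer. Math. Soc., 2007.

\bibitem[N]{N} M.~Nazarov, \emph{Young's orthogonal form for Brauer's centralizer algebra}, J. Algebra \textbf{182} (1996), 664--693.

\bibitem[PP]{PP} A.~M.~Perelomov and V.~S.~Popov, \emph{Casimir operators for $U(n)$ and $SU(n)$}, Soviet J. Nuclear Phys. \textbf{3} (1966), 676--680.

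\bibitem[RS]{RS} H.~Rui and Y.~Su, \emph{Affine walled Brauer algebras and super Schur--Weyl duality}, Adv. Math. \textbf{285} (2015), 28--71.

\bibitem[U]{U} A.~Utiralova, \emph{Harish-Chandra bimodules in the Deligne category $\Rep(GL_t)$}, Transform. Groups (2022), doi:10.1007/s00031-021-09689-2; arXiv:2002.01555. Numbering refers to the arXiv version.

\end{thebibliography}

\end{document}
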